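\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gI}{\g\otimes I}
\newcommand{\tH}{\widetilde{\h}{}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
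\newtheorem{corollary}[theorem]{Corollary}

\title{Cohomology of Generalized Current Algebras and Their Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and $A$ a finitely generated commutative $\C$-algebra. We determine exactly which ideals $\gI$ of $\g[A]=\g\otimes A$, and which finite-dimensional $\g[A]$-modules, have finite-dimensional cohomology in every degree. In the remaining cases we locate the first infinite-dimensional group. For an arbitrary nonzero ideal $I$ of $\C[t]$ we find the composition factors of $\h^n(\gI,\C)$ when $\g=\fsl_2$ or $n\le2$. The resulting formula is a lower bound for all $\g$ and $n$, and we prove that it is not always attained in types $B$, $C$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\g$ be a finite-dimensional complex simple Lie algebra and let $A$ be a finitely generated commutative unital $\C$-algebra. Extensions between finite-dimensional modules for the generalized current algebra $\g[A]=\g\otimes A$ are controlled by the cohomology of its ideals $\gI$. For $A=\C[t]$ and $I=\langle(t-a)(t-b)\rangle$ with $a\ne b$, Boe, Drupieski, Macedo, and Nakano proved that $\h^2(\gI,\C)$ is finite-dimensional, and they computed it when $\g=\fsl_2$ \cite[Theorems 5.1.1 and 7.1.1]{BDMN}. They also asked whether $\h^n(\g[A],M)$ is finite-dimensional for finite-dimensional $M$. Our first problem is the general form of this question:
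\begin{equation}\label{q1}
\text{When are $\h^n(\gI,\C)$ and $\h^n(\g[A],M)$ finite-dimensional for all $n$?}
\end{equation}

For $A=\C[t]$, the finiteness of $\h^n(\g[A],M)$ follows from the work of Garland and Lepowsky \cite{GL}. Teleman computed these groups for tensor products of evaluation modules \cite{T95} and went on to treat smooth affine curves \cite{T98}. Much less is known for other $A$; see \cite[\S3]{T02}, \cite{FGT}, and Khan's recent calculation for $\fsl_2\otimes\C[z,w]/\langle w^2\rangle$ \cite{Khan}. For polynomial vector fields, the finiteness of the homology of subalgebras of finite codimension is a theorem of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK}.

We answer \eqref{q1} completely, in terms of the set of maximal ideals
\[
S(A)=\{\fm:\dim\fm/\fm^2\ge2\}.
\]
If $S(A)$ is finite, as it is for every reduced affine curve, then every subalgebra of finite codimension in $\g[A]$ is of type $\FP$. If $S(A)$ is infinite, then every such subalgebra has infinite-dimensional second cohomology (Theorem~\ref{thm:fd}). Theorem~\ref{thm:ideals} gives the criterion for arbitrary ideals. When $S(A)$ is infinite and the cohomology of $M$ begins in degree $d$, the first infinite-dimensional group is exactly $\h^{d+2}(\g[A],M)$ (Theorem~\ref{thm:coeff}).

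Our second problem concerns explicit calculation:
\begin{equation}\label{q2}
\text{For $0\neq I\unlhd\C[t]$, what are the composition factors of $\h^n(\gI,\C)$?}
\end{equation}
Let $I=\langle(t-b_1)\cdots(t-b_k)\rangle$, where $k\ge1$ and the $b_i$ need not be distinct. Let $\cK=\h^\bullet(\g\otimes t\C[t],\C)$, which is known by \cite{GL}. Let $\Omega$ be the polynomial algebra whose generators have degrees equal to twice the exponents of $\g$, regarded as a trivial module. Define the graded $\g[t]$-module
\begin{equation}\label{eq:E}
\cE(I)=\ev_{b_1}^*\cK\otimes\cdots\otimes\ev_{b_k}^*\cK\otimes\Omega^{\otimes(k-1)}.
\end{equation}
If the $b_i$ are distinct then $\h^\bullet(\gI,\C)\cong\cE(I)$. This can be extracted from the level zero case of \cite{T95}, and we claim no novelty for it. The issue is whether the composition factors change when roots collide. The parallel question for the quotients $\g\otimes\C[t]/I$ is Hanlon's ``property M'' (see \cite{HW}). That property holds for every simple $\g$ \cite{FGT}, but fails for some nilpotent Lie algebras \cite{Kumar}.

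We prove that $\h^n(\gI,\C)$ always contains the composition factors of $\cE^n(I)$, and that it has no others if $n\le2$ or $\g=\fsl_2$ (Theorem~\ref{thm:calc}). The case $\g=\fsl_2$ uses the Betti numbers of $\fsl_2\otimes t^k\C[t]$, known from \cite{RF,W}. In contrast with \cite{FGT}, the general statement is false: additional composition factors occur for $I=\langle t^2\rangle$ in types $B_r$ $(r\ge5)$, $C_r$ $(r\ge4)$, and $D_r$ $(r\ge6)$ (Theorem~\ref{thm:jump}). We do not know whether they occur in the remaining types, in particular for $\fsl_3$.

\subsection{Organization of the paper}

Section~\ref{s:prelim} collects known results. Sections~\ref{s:fd} and~\ref{s:coeff} answer \eqref{q1} for ideals and for modules, respectively. Section~\ref{s:calc} contains the positive results on \eqref{q2}, and Section~\ref{s:jump} the counterexamples.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

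Fix a Cartan subalgebra $\fh\subset\g$, positive roots $\Phi^+$, and root vectors $x_\alpha$. Let $\kappa$ be the Killing form and $V(\lambda)$ the simple $\g$-module of highest weight $\lambda$. We abbreviate $x\otimes a$ to $xa$, write $\ev_b^*$ for pullback along evaluation at $t=b$, and set $\fu_k=\g\otimes t^k\C[t]$ for $k\geq1$. Trivial coefficients are omitted from now on. The Koszul complex of a Lie algebra $\fa$ is $(\Lambda^\bullet\fa,\partial)$, with $\partial(x\wedge y)=-[x,y]$, and LHS stands for Lyndon--Hochschild--Serre.

For finite-dimensional $M$ one has $\h^n(\fa,M)\cong\h_n(\fa,M^*)^*$. Hence
\begin{equation}\label{eq:count}
\text{the dimension of $\h^n(\fa,M)$ is either finite or uncountable.}
\end{equation}
Every ideal of $\g[A]$ has the form $\gI$ with $I\unlhd A$. Thus a finite-dimensional $\g[A]$-module is annihilated by $\gI$ for some $I$ of finite codimension, and a $\g[A]$-module is trivial as soon as $\g$ acts trivially. Note also that $\Lambda^n(\gI)$ is a sum of finite-dimensional simple $\g$-modules.

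\subsection{The Garland--Lepowsky theorem}

Call $m=(m_\alpha)_{\alpha\in\Phi^+}$ an \emph{alcove vector} if $m_\alpha=\lfloor\alpha(\xi)\rfloor$ for some dominant $\xi\in\fh_{\mathbb R}$ on which no root takes an integer value. For any real vector $m$ put $|m|=\sum m_\alpha$ and $\lambda(m)=\sum m_\alpha\alpha$. Dominant alcoves correspond to minimal coset representatives in the affine Weyl group, and $|m|$ is the length. So \cite[Theorem 8.6]{GL} takes the following form; see also \cite[\S\S3.3--3.4]{BDMN}.

\begin{theorem}\label{thm:GL}
As $\g$-modules, $\h_n(\fu_1)$ and $\cK^n=\h^n(\fu_1)$ are both isomorphic to the finite sum $\bigoplus V(\lambda(m))$ over the alcove vectors with $|m|=n$. Distinct alcove vectors have distinct weights $\lambda(m)$, and restriction $\h^\bullet(\g[t])\to\h^\bullet(\g)$ is an isomorphism.
\end{theorem}

For $\g=\fsl_2$ one has $\cK^n=V(2n)$. For all other $\g$ one has $\cK^2\cong\ker(\Lambda^2\g\to\g)$.

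\subsection{Finiteness conditions}

A module is of type $\FP$ if it has a resolution by finitely generated free modules. A Lie algebra $\fa$ is of type $\FP$ if the $U(\fa)$-module $\C$ is. The following facts are standard.

\begin{lemma}\label{lem:FP}
Each of the following conditions implies that $\fa$ is of type $\FP$.
\begin{itemize}
\item[(a)] $\fa$ is positively graded and every $\h_n(\fa)$ is finite-dimensional.
\item[(b)] $\fa$ has an ideal of finite codimension that is of type $\FP$.
\item[(c)] $\fa$ has an exhaustive Lie algebra filtration $F_0\subset F_1\subset\cdots$ with $\gr\fa$ of type $\FP$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the minimal graded free resolution has terms $U(\fa)\otimes\h_n(\fa)$. Part (b) follows from the LHS spectral sequence, since $\fa$ is of type $\FP$ if and only if all $\h^n(\fa,-)$ commute with direct limits \cite[VIII.4.8]{Brown}.

In (c) one has $\gr U(\fa)=U(\gr\fa)$. Let $N$ be a module with an exhaustive non-negative filtration such that $\gr N$ is of type $\FP$. Lifting homogeneous generators gives a surjection $P\to N$ with $P$ free of finite rank. Its kernel $N'$ satisfies $\gr N'=\ker(\gr P\to\gr N)$, which is again of type $\FP$. Iterate, starting from $N=\C$.
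\end{proof}

\section{Finite-dimensionality of \texorpdfstring{$\h^n(\gI)$}{Hn(g otimes I)}}\label{s:fd}

\subsection{}

This section is devoted to the following two theorems.

\begin{theorem}\label{thm:fd}
For a subalgebra $\fa\subset\g[A]$ of finite codimension, the following are equivalent:
\begin{itemize}
\item[(a)] $S(A)$ is finite;
\item[(b)] $\fa$ is of type $\FP$;
\item[(c)] $\h^n(\fa,M)$ is finite-dimensional for all $n$ and all finite-dimensional $\fa$-modules $M$;
\item[(d)] $\h^2(\fa)$ is finite-dimensional.
\end{itemize}
\end{theorem}

Since $\h_2(\g[A])$ is the cyclic homology group $\HC_1(A)$ \cite{Kassel}, these conditions are also equivalent to $\dim\HC_1(A)<\infty$.

\begin{theorem}\label{thm:ideals}
Let $I$ be any ideal of $A$. If $I/I^2$ is finite-dimensional and all but finitely many members of $S(A)$ contain $I$, then $\gI$ is of type $\FP$, and so every $\h^n(\gI)$ is finite-dimensional. Otherwise $\h^n(\gI)$ is infinite-dimensional for all even $n\ge2$, and for all $n\ge2$ if $I\ne I^2$.
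\end{theorem}

In degree one, $\h^1(\gI)=(\g\otimes I/I^2)^*$.

\subsection{Sufficiency}

We begin with the graded case.

\begin{lemma}\label{lem:uk}
$\h_n(\fu_k)$ is finite-dimensional for all $n$ and $k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:GL} and Lemma~\ref{lem:FP}(a), $\C$ has a resolution $P_\bullet$ by free $U(\fu_1)$-modules of finite rank. The complex $\C\otimes_{U(\fu_k)}P_\bullet$ computes $\h_\bullet(\fu_k)$ with its usual action of $\fu_1/\fu_k$. As $U(\fu_1/\fu_k)$ is Noetherian, $\h_n(\fu_k)$ is a finitely generated module over it.

Choose a basis $\{y_i\}$ of $\g$ consisting of ad-nilpotent elements. Each $y_it^j$ with $1\le j<k$ acts nilpotently on $\fu_k$, hence on $\Lambda^n\fu_k$ and on $\h_n(\fu_k)$. So only finitely many PBW monomials in these elements act nontrivially, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}, \textup{(a)$\Rightarrow$(b)}]
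Since $S(A)$ is finite, $A$ has Krull dimension at most one, and $A_\fm$ is a discrete valuation ring for all but finitely many $\fm$. In dimension zero $\fa$ is finite-dimensional and there is nothing to prove. Otherwise let $X$ be the normalization of the reduced union of the one-dimensional components of $\operatorname{Spec}A$. The map $A\to\C[X]$ has finite-dimensional kernel and cokernel.

Let $x_1,\dots,x_p$ be the points at infinity in the smooth completion of $X$. For $j\geq0$, let $F_jA$ consist of the elements whose images have poles of order at most $j$ at every $x_i$. Each $F_jA$ is finite-dimensional. Leading Laurent coefficients define a homomorphism of graded algebras $\gr A\to\C[t]^{\oplus p}$. It is injective in positive degrees, and by Riemann--Roch it is bijective in large degrees.

For the induced filtration, $\gr\fa$ has finite codimension in $\g\otimes\gr A$. So for large $k$, the part of $\gr\fa$ in degrees at least $k$ is an ideal of finite codimension isomorphic to $\fu_k^{\oplus p}$. Its homology groups are finite-dimensional by Lemma~\ref{lem:uk} and the K\"unneth formula. Now apply parts (a), (b), and (c) of Lemma~\ref{lem:FP} in turn.
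\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:ideals}]
Assume $I\ne0$. By the Artin--Rees lemma, $I\cap(\Ann I)^s=0$ for some $s\geq1$, so $I$ embeds as an ideal in $A'=A/(\Ann I)^s$. The maximal ideals of $A'$ correspond to those $\fm$ with $I_\fm\ne0$. If such an $\fm$ contains $I$, then $(I/I^2)_\fm\neq0$ by Nakayama's lemma, so only finitely many of them contain $I$. Consequently $I$ has finite codimension in $A'$, and $S(A')$ is finite. The implication just proved applies to $\gI\subset\g[A']$.
\end{proof}

\subsection{Necessity}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. The remaining assertions are proved with explicit cocycles. For each $\fm\in S(A)$ choose linearly independent derivations $D_\fm,D'_\fm\colon A\to A/\fm=\C$. By the Leibniz rule,
\[
\omega_\fm(xa,yb)=\kappa(x,y)\bigl(D_\fm(a)D'_\fm(b)-D'_\fm(a)D_\fm(b)\bigr)
\]
is a $2$-cocycle on $\g[A]$; compare \cite[(3.6)]{T02}. Fix $h\in\fh$ with $\kappa(h,h)=1$. For a subspace $T\subset A$, the subalgebra $h\otimes T$ is abelian, so its cochain complex has zero differential. The restriction of $\omega_\fm$ to it is $D_\fm\wedge D'_\fm$.

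\begin{proof}[Proof of Theorem~\ref{thm:fd}, \textup{(d)$\Rightarrow$(a)}]
Suppose $S(A)$ is infinite, and put $T=\{a\in A:ha\in\fa\}$. The functionals $D_\fm,D'_\fm$, taken over all $\fm$, are linearly independent on $A$ by the Chinese Remainder Theorem. As $T$ has finite codimension, they are independent on $T$ once finitely many $\fm$ are discarded. The remaining $\omega_\fm$ are then independent in $\h^2(h\otimes T)$, hence in $\h^2(\fa)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:ideals}]
Take $T=I$. Each $\phi\in(I/I^2)^*$ gives a $1$-cocycle $\chi_\phi(xa)=\kappa(h,x)\phi(a)$ on $\gI$, which restricts to $\phi$ on $h\otimes I$. If $I/I^2$ is infinite-dimensional, then products of these give infinitely many independent classes in every positive degree.

Otherwise, infinitely many $\fm\in S(A)$ do not contain $I$. The ideal $I^2$ maps onto every finite product of the corresponding rings $A/\fm^2$. Hence the corresponding $D_\fm,D'_\fm$ are independent on $I$, and remain so if a nonzero $\phi\in(I/I^2)^*$ is adjoined. For $j\geq1$, restriction to $h\otimes I$ now shows that the products of $j$ distinct classes $\omega_\fm$ are independent in $\h^{2j}(\gI)$. If $I\ne I^2$, their products with $\chi_\phi$ are likewise independent in $\h^{2j+1}(\gI)$.
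\end{proof}

\section{Finite-dimensionality of \texorpdfstring{$\h^n(\g[A],M)$}{Hn(g[A],M)}}\label{s:coeff}

\subsection{}

If $S(A)$ is finite then all the groups $\h^n(\g[A],M)$ are finite-dimensional, by Theorem~\ref{thm:fd}. The next theorem treats the other case, for each module individually.

\begin{theorem}\label{thm:coeff}
Suppose $S(A)$ is infinite. Let $M$ be a finite-dimensional $\g[A]$-module with nonzero cohomology, and let $d$ be least such that $\h^d(\g[A],M)\neq0$. Then $\h^d(\g[A],M)$ and $\h^{d+1}(\g[A],M)$ are finite-dimensional, and $\h^{d+2}(\g[A],M)$ is infinite-dimensional.
\end{theorem}

Applying both theorems to $M^*\otimes N$ gives the general form of \cite[Corollary 5.1.2]{BDMN}.

\begin{corollary}
Let $M$ and $N$ be finite-dimensional $\g[A]$-modules. Then $\Ext^2_{\g[A]}(M,N)$ is infinite-dimensional if and only if $S(A)$ is infinite and $\Hom_{\g[A]}(M,N)\ne0$. \qed
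\end{corollary}

\subsection{Powers of an ideal}

The proof uses the system of all powers of an ideal, a device familiar from excision in cyclic homology (see \cite{Cor}). It also uses a version of the diagonal filtration of Gelfand and Fuks (see \cite{Fuks}).

\begin{proposition}\label{prop:triv}
Let $I\unlhd A$. Given $n$ and $s$, there is $s'\ge s$ such that $\g[A]$ acts trivially on the image of $\h_n(\gI^{s'})\to\h_n(\gI^s)$.
\end{proposition}

\begin{proof}
It suffices to consider the action of $\g$, and we may assume $n\ge1$.

\emph{Step 1.} Let $f\in A$ be a non-zero-divisor. We claim that $\g$ acts trivially on the image of
\[
\h_n(\g\otimes f^{2^n}A)\to\h_n(\g\otimes fA).
\]
Put $B=A[f^{-1}]$ and work inside $\Lambda^\bullet=\Lambda^\bullet(\g[B])$. For $\varphi\in B^{\otimes n}$, let $[x_1,\dots,x_n;\varphi]$ be the image of $x_1\otimes\dots\otimes x_n\otimes\varphi$ under $\g^{\otimes n}\otimes B^{\otimes n}\to\Lambda^n$. A map $\sigma\colon\{1,\dots,n\}\to\{1,\dots,p\}$ induces an algebra homomorphism $\sigma_*\colon B^{\otimes n}\to B^{\otimes p}$ that sends factor $i$ to factor $\sigma(i)$. Let $F^p\Lambda^n$ be spanned by the elements $[x_1,\dots,x_n;\varphi]$ with $\sigma_*\varphi=0$ for all such $\sigma$. Then $F^0\Lambda^n=\Lambda^n$ and $F^n\Lambda^n=0$. Moreover $\partial(F^p\Lambda^{n+1})\subset F^p\Lambda^n$, because each term of $\partial$ acts on $\varphi$ by multiplying two factors together.

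Let $x\in\g$ and let $g$ be a power of $f$. Number the factors of $B^{\otimes(n+1)}$ from $0$ to $n$, and write $g_i$ for $g$ in factor $i$. Define $\psi\colon\Lambda^n\to\Lambda^{n+1}$ by
\[
\psi[x_1,\dots,x_n;\varphi]=\Bigl[x,x_1,\dots,x_n;\ (1\otimes\varphi)\prod_{i=1}^n(1-g_0g_i^{-1})\Bigr].
\]
This is well defined because the product is symmetric in $1,\dots,n$. It has two properties.
\begin{itemize}
\item[(i)] $\psi(F^p\Lambda^n)\subset F^{p+1}\Lambda^{n+1}$. Indeed, let $\sigma\colon\{0,\dots,n\}\to\{1,\dots,p+1\}$. If $\sigma(0)=\sigma(i)$ for some $i\ge1$, then $\sigma_*$ kills the product. If not, then $\sigma$ maps $\{1,\dots,n\}$ into a set of $p$ elements, so $\sigma_*$ kills $1\otimes\varphi$.
\item[(ii)] If $z\in\Lambda^n(\g\otimes g^2A)$, then $x\wedge z-\psi z\in\Lambda^{n+1}(\g\otimes gA)$. Indeed, each term of $1-\prod_i(1-g_0g_i^{-1})$ contains a positive power of $g_0$ and contains each $g_i^{-1}$ at most once.
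\end{itemize}
Let $z\in\Lambda^n(\g\otimes g^2A)$ be a cycle lying in $F^p$. Then $\partial(x\wedge z)=-x\cdot z$. By (ii), $x\cdot z$ is homologous in $\Lambda^\bullet(\g\otimes gA)$ to the cycle $-\partial\psi z$, which lies in $F^{p+1}$ by (i). Repeating this $n$ times shows that every product of $n$ elements of $\g$ annihilates the image in question. As $\g$ is spanned by commutators of length $n$, the claim follows.

\emph{Step 2.} Let $I=fA$ with $f$ arbitrary, and let $\Gamma$ be the ideal of elements killed by a power of $f$. For large $s$ we have $f^sA\cap\Gamma=0$, so $f^sA\cong f^s(A/\Gamma)$. Step 1, applied to $f^s\in A/\Gamma$, proves the proposition for $I$.

\emph{Step 3.} We induct on the number of generators of $I$, for all $A$ at once. Write $I=fA+I'$, where $I'$ has fewer generators. The ideals $J_{s,u}=f^sA+(I')^u$ and the powers of $I$ are mutually cofinal. Consider the LHS spectral sequences of semisimple $\g$-modules
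\[
E^2_{i,j}(s,u)=\h_i\bigl(\g\otimes(J_{s,u}/f^sA),\h_j(\g\otimes f^sA)\bigr)\Rightarrow\h_{i+j}(\g\otimes J_{s,u}).
\]
Fix $(s,u)$. By Step 2 there is $s'\geq s$ such that the image $W_j$ of $\h_j(\g\otimes f^{s'}A)$ in $\h_j(\g\otimes f^sA)$ is a trivial $\g[A]$-module for all $j\le n$. For $u'\geq u$, the map $E^2_{i,j}(s',u')\to E^2_{i,j}(s,u)$ then factors through
\[
\h_i(\g\otimes(J_{s,u'}/f^sA))\otimes W_j\to\h_i(\g\otimes(J_{s,u}/f^sA))\otimes W_j.
\]
By the inductive hypothesis for the image of $I'$ in $A/f^sA$, this map kills the nontrivial $\g$-isotypic components for all $i,j\le n$ once $u'$ is large. So on those components the map $\h_n(\g\otimes J_{s',u'})\to\h_n(\g\otimes J_{s,u})$ strictly lowers the LHS filtration. A composite of $n+1$ such maps kills them.
\end{proof}

Put $\tH^j(I)=\varinjlim_s\h^j(\gI^s)$. This depends only on the radical of $I$, and by the proposition it is a trivial $\g[A]$-module. We have $\tH^0(I)=\C$, and $\tH^1(I)=0$ because $[\gI^s,\gI^s]=\gI^{2s}$.

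\begin{corollary}\label{cor:ss}
Let $I$ have finite codimension in $A$, let $J$ be $A$ or $I$, and let $M$ be a finite-dimensional $\g[A/I]$-module. There is a spectral sequence of $\g[A]$-modules, multiplicative if $M=\C$,
\[
E_2^{i,j}=\Bigl(\varinjlim_s\h^i(\g\otimes(J/I^s),M)\Bigr)\otimes\tH^j(I)\Rightarrow\h^{i+j}(\g\otimes J,M).
\]
\end{corollary}

\begin{proof}
Take the direct limit of the LHS spectral sequences for $\gI^s\subset\g\otimes J$. By the dual of Proposition~\ref{prop:triv}, the limit of the $E_2$-terms is unchanged if each $\h^j(\gI^s)$ is replaced by its $\g[A]$-invariants. These factor out of the cohomology of the finite-dimensional algebra $\g\otimes(J/I^s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coeff}}

Choose $I$ of finite codimension such that $\gI$ annihilates $M$, and apply Corollary~\ref{cor:ss} with $J=A$. The spaces $C^i=E_2^{i,0}$ have at most countable dimension, and the row $j=1$ vanishes. It follows that $d$ is also the least $i$ with $C^i\ne0$, that $\h^i(\g[A],M)\cong C^i$ for $i=d,d+1$, and that there is an exact sequence
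\begin{equation}\label{eq:four}
0\to C^{d+2}\to\h^{d+2}(\g[A],M)\to C^d\otimes\tH^2(I)\to C^{d+3}.
\end{equation}
By \eqref{eq:count}, the groups in degrees $d$ and $d+1$ are finite-dimensional. By \eqref{eq:count} and \eqref{eq:four}, the group in degree $d+2$ is infinite-dimensional if and only if $\tH^2(I)$ has uncountable dimension.

The same criterion applies to the trivial module, with the same $I$ and with $d=0$. Since $\h^2(\g[A])$ is infinite-dimensional by Theorem~\ref{thm:fd}, the dimension of $\tH^2(I)$ is indeed uncountable. \qed

\section{Calculation of \texorpdfstring{$\h^n(\gI)$ for ideals of $\C[t]$}{Hn(g otimes I) for ideals of C[t]}}\label{s:calc}

\subsection{}

From now on $A=\C[t]$ and $I=\langle(t-b_1)\cdots(t-b_k)\rangle$ with $k\ge1$. Recall $\cE(I)$ from \eqref{eq:E}.

\begin{theorem}\label{thm:calc}
Every simple $\g[t]$-module has at least as large a composition multiplicity in $\h^n(\gI)$ as in $\cE^n(I)$. The multiplicities are equal if the $b_i$ are distinct, if $\g=\fsl_2$, or if $n\le2$.
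\end{theorem}

Thus for all $\g$ and $I$, the composition factors of $\h^2(\gI)$ are those of
\[
\C^{k-1}\oplus\bigoplus_{i<j}(\ev_{b_i}^*\g\otimes\ev_{b_j}^*\g)\oplus\bigoplus_i\ev_{b_i}^*\cK^2 .
\]
Similarly, the composition factors of $\h^n(\fsl_2\otimes I)$ are those of
\[
\bigoplus_{n_1+\dots+n_k+2(l_1+\dots+l_{k-1})=n}\ev_{b_1}^*V(2n_1)\otimes\dots\otimes\ev_{b_k}^*V(2n_k),
\]
where all indices are non-negative integers. The case $\g=\fsl_2$, $n=k=2$, $b_1\ne b_2$ is \cite[Theorem 7.1.1]{BDMN}.

\subsection{Reduction to one point}

Let $a_1,\dots,a_p$ be the distinct values among the $b_i$, and write $I=I_1\cdots I_p$ with $I_i=\langle(t-a_i)^{k_i}\rangle$. The next statement is a form of Teleman's factorization at distinct points \cite{T95}; see also \cite{Khan}. We derive it from Corollary~\ref{cor:ss}.

\begin{proposition}\label{prop:fact}
As graded $\g[t]$-modules, $\h^\bullet(\gI)\cong\bigotimes_{i=1}^p\h^\bullet(\gI_i)\otimes\Omega^{\otimes(p-1)}$.
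\end{proposition}

\begin{proof}
The space $\varinjlim_s\h^n(\fu_k/\fu_{ks})$ is the graded dual of $\h_n(\fu_k)$, so it equals $\h^n(\fu_k)$ by Lemma~\ref{lem:uk}. Since $I/I^s\cong\prod_iI_i/I_i^s$, Corollary~\ref{cor:ss} with $J=I$ becomes
\begin{equation}\label{eq:ssI}
E_2=\bigotimes_{i=1}^p\h^\bullet(\gI_i)\otimes\tH^\bullet(R)\Rightarrow\h^\bullet(\gI),
\end{equation}
where $R$ is the radical of $I$. Put $\fs=\g\otimes(\C[t]/R)\cong\g^{\oplus p}$ and $N^j=\h^j(\g\otimes R)$.

Suppose first that $I=R$. By Theorem~\ref{thm:GL}, no simple $\fs$-module occurs in two different columns of \eqref{eq:ssI}. Hence all differentials vanish, and the edge map $(N^j)^\fs\to\tH^j(R)$ is an isomorphism. For general $I$, restricting $(N^\bullet)^\fs$ to $\gI$ lifts $\tH^\bullet(R)$ to a space of invariant classes. By multiplicativity, \eqref{eq:ssI} collapses, and cup product identifies $E_2$ with $\h^\bullet(\gI)$ as a module. It remains to show that $(N^\bullet)^\fs\cong\Omega^{\otimes(p-1)}$ as graded spaces.

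Write $\h^\bullet(\g)=(\Lambda\g^*)^\g=\Lambda P_0$, where $P_0$ has a basis in degrees $2e+1$ and $e$ runs over the exponents. Then $(\Lambda\fs^*)^\fs=\Lambda P$ with $P=P_0^{\oplus p}$. Let $\bar P$ be a copy of $P$ with degrees lowered by one. Form the differential graded algebra
\[
\mathcal C=C^\bullet(\g[t])\otimes\operatorname{Sym}\bar P,\qquad d\bar\pi=\pi\quad(\pi\in P),
\]
where $C^\bullet$ denotes cochains. We compute its cohomology in two ways.

First, extend the LHS filtration for $\g\otimes R\subset\g[t]$ by giving each $\bar\pi$ filtration equal to its degree. Row $j$ of the $E_1$-page is then $C^\bullet(\fs,N^j)\otimes\operatorname{Sym}\bar P$. Since $\fs$ is semisimple, this is quasi-isomorphic to its subcomplex $(N^j)^\fs\otimes\Lambda P\otimes\operatorname{Sym}\bar P$, whose cohomology is $(N^j)^\fs$ in degree zero. So $\h^j(\mathcal C)\cong(N^j)^\fs$.

Second, by the last assertion of Theorem~\ref{thm:GL}, $\mathcal C$ is quasi-isomorphic to $\Lambda P_0\otimes\operatorname{Sym}\bar P$, with differential induced by the sum map $P\to P_0$. The cohomology of this complex is $\Omega^{\otimes(p-1)}$.
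\end{proof}

The proposition proves Theorem~\ref{thm:calc} for distinct roots. Now let $R_k$ be a radical ideal of codimension $k$. Filtering $\g\otimes R_k$ by degree in $t$ gives the associated graded algebra $\fu_k$. The filtration is bounded below and exhaustive, so it yields a convergent spectral sequence of $\g$-modules $\h_\bullet(\fu_k)\Rightarrow\h_\bullet(\g\otimes R_k)$. Therefore
\begin{equation}\label{eq:lower}
\text{$\cE^n(\langle t^k\rangle)$ is isomorphic to a $\g$-submodule of $\h^n(\fu_k)$.}
\end{equation}
The action of $\fu_1$ strictly shifts the $t$-grading of $\h^n(\fu_k)$, so the $\g[t]$-composition factors of $\h^n(\fu_k)$ are its simple $\g$-summands, evaluated at $0$. Together with Proposition~\ref{prop:fact}, this proves the inequality in Theorem~\ref{thm:calc}. It also shows that equality in all degrees up to $n_0$ will follow from
\begin{equation}\label{eq:upper}
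\dim\h^n(\fu_k)\le\dim\cE^n(\langle t^k\rangle)\quad\text{for all $k\geq 1$ and $n\le n_0$.}
\end{equation}

\subsection{The case \texorpdfstring{$\g=\fsl_2$}{g=sl2}}

Let $y,h,x$ be the standard basis of $\fsl_2$. Give $yt^j$, $ht^j$, $xt^j$ the degrees $3j-1$, $3j$, $3j+1$, and let $\mathcal L_c$ be the span of those of degree at least $c$. The analogue for these algebras of Goncharova's theorem on vector fields (see \cite{RF} and \cite{W}) states that for $c\ge1$ and $n\geq1$,
\[
\dim\h^n(\mathcal L_c)=\binom{n+c-1}{c-1}+\binom{n+c-2}{c-1}.
\]
Since $\fu_k=\mathcal L_{3k-1}$, the Poincar\'e series of $\h^\bullet(\fu_k)$ is
\[
\frac{1+z}{(1-z)^{3k-1}}=\Bigl(\frac{1+z}{(1-z)^2}\Bigr)^{k}\frac1{(1-z^2)^{k-1}}.
\]
The right side is the series of $\cK^{\otimes k}\otimes\Omega^{\otimes(k-1)}$. This proves \eqref{eq:upper} in all degrees.

\subsection{The case \texorpdfstring{$n\le2$}{n at most 2}}

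We may assume that $\g$ has rank at least two. Put $D=\dim\g$ and $J=t^k\C[t]$. Inequality \eqref{eq:upper} is clear for $n\le1$, and
\[
\dim\cE^2(J)=\tbinom k2D^2+k\bigl(\tbinom D2-D\bigr)+k-1=\tbinom{kD}2-kD+k-1.
\]
Let $Q=\Lambda^2\fu_k/\partial\Lambda^3\fu_k$, so that in $Q$ we have
\begin{equation}\label{eq:rel}
u\wedge[v,w]=[u,v]\wedge w+v\wedge[u,w].
\end{equation}
The bracket maps $Q$ onto $\fu_{2k}$ with kernel $\h_2(\fu_k)$. Let $Q'\subset Q$ be the image of $\fu_k\wedge\fu_{2k}$. Then $Q/Q'=\Lambda^2(\fu_k/\fu_{2k})$, and the bracket maps $Q'$ onto $\fu_{3k}$, with kernel $Z$, say. Thus $\dim\h_2(\fu_k)=\binom{kD}2-kD+\dim Z$. The following lemma completes the proof of Theorem~\ref{thm:calc}.

\begin{lemma}
$Z$ is a trivial $\g$-module of dimension at most $k-1$.
\end{lemma}

\begin{proof}
Let $a,b,c$ denote elements of $J$. We first show that the nonzero weight spaces of $Q'$ lie in the span $Q''$ of the elements $ha\wedge x_\gamma bc$, where $h\in\fh$ and $\gamma$ is a root. We must treat the elements $x_\alpha a\wedge ybc$ with $y\in\fh$, or with $y=x_\beta$ and $\beta\neq-\alpha$.

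If $y=x_\beta$ with $\beta\ne\pm\alpha$, choose $h$ with $\alpha(h)=0$ and $\beta(h)=1$. Then \eqref{eq:rel} gives
\[
x_\alpha a\wedge x_\beta bc=x_\alpha a\wedge[hb,x_\beta c]=hb\wedge[x_\alpha,x_\beta]ac\in Q''.
\]
Now let $y\in\fh$ or $y=x_\alpha$. As the rank is at least two, $\alpha$ is a sum of two roots. Hence $y$ is a linear combination of brackets $[x_\beta,x_{\beta'}]$ with $\beta,\beta'\ne\pm\alpha$ and $\beta+\beta'\in\{0,\alpha\}$. In
\[
x_\alpha a\wedge[x_\beta b,x_{\beta'}c]=-x_{\beta'}c\wedge[x_\alpha,x_\beta]ab+x_\beta b\wedge[x_\alpha,x_{\beta'}]ac,
\]
each nonzero term on the right involves two non-proportional roots. So it lies in $Q''$ by the previous case.

Next fix a root $\gamma$ and $h'\in\fh$ with $\gamma(h')=1$. By \eqref{eq:rel},
\[
ha\wedge x_\gamma t^kc=ha\wedge[h't^k,x_\gamma c]=\gamma(h)\,h't^k\wedge x_\gamma ac.
\]
Since $J^2=t^kJ$, every element of weight $\gamma$ in $Q'$ has the form $h't^k\wedge x_\gamma q$ with $q\in J^2$. Its bracket is $x_\gamma t^kq$, which vanishes only if $q=0$. So $Z$ has no nonzero weights, and $Z\subset(Q')^\g$.

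Finally we bound $(Q')^\g$ in each $t$-degree $e$. For a $\kappa$-orthonormal basis $\{z_\nu\}$ of $\g$ and $k\leq i\leq e-k$, put $v_i=\sum_\nu z_\nu t^i\wedge z_\nu t^{e-i}\in Q$. The degree $e$ part of $(Q')^\g$ is spanned by the $v_i$ with $k\le i\le e-2k$. We have $v_i=-v_{e-i}$, and the boundary of $\sum_{\nu,\nu'}z_\nu t^i\wedge z_{\nu'}t^j\wedge[z_\nu,z_{\nu'}]t^l$ gives
\[
v_i+v_j+v_l=0\qquad(i,j,l\ge k,\ i+j+l=e).
\]
So the degree $e$ part vanishes for $e\le3k$. For $e>3k$, put $w=v_{k+1}-v_k$. Comparing the relations for $(i+1,k,l)$ and $(i,k+1,l)$ gives $v_{i+1}-v_i=w$ for $k\le i<e-2k$. The relation for $(k,k,e-2k)$ then gives $v_i=(i-e/3)w$ for $k\le i\le e-2k$. If $e\ge4k$, then $0=v_{2k}+v_{e-2k}=(e/3)w$. So only the $k-1$ degrees with $3k<e<4k$ contribute, each at most one dimension.
\end{proof}

\section{Additional classes in types \texorpdfstring{$B$, $C$, and $D$}{B, C, and D}}\label{s:jump}

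\subsection{}

We show that the inequality in Theorem~\ref{thm:calc} can be strict.

\begin{theorem}\label{thm:jump}
Let $\g$ be of type $B_r$ with $r\ge5$, $C_r$ with $r\ge4$, or $D_r$ with $r\ge6$. Let $n$ be $6r-3$, $3r+2$, or $5r-6$, respectively. Then $\h^n(\g\otimes t^2\C[t])$ has a simple $\g$-summand that does not occur in $\cE^n(\langle t^2\rangle)$. In particular, for $a\ne b$,
\[
\dim\h^n(\g\otimes t^2\C[t])>\dim\h^n(\g\otimes(t-a)(t-b)\C[t]).
\]
\end{theorem}

The proof exhibits a weight of $\h_n(\fu_2)$ that violates a linear inequality satisfied by the weights of the self-dual module $\cE^n(\langle t^2\rangle)$. Let $\mu\in\fh_{\mathbb R}$ be dominant, with all $\alpha(\mu)$ integers, and put $m^\mu_\alpha=\max(\alpha(\mu)-2,0)$.

\begin{lemma}\label{lem:top}
If $n=|m^\mu|$, then $\lambda(m^\mu)$ is a weight of $\h_n(\fu_2)$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Grade $\fu_2$ by giving $xt^j$ the degree $(1-\delta)\alpha(\mu)-j$, where $\alpha$ is the weight of $x$, possibly zero. Degree zero does not occur, and the basis vectors of positive degree are the $x_\alpha t^j$ with $2\le j<\alpha(\mu)$. Their exterior product spans the top-degree component of the whole complex $\Lambda^\bullet\fu_2$. Since $\partial$ preserves degree, this line is a direct summand of the complex.
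\end{proof}

\subsection{A criterion}

Let $\eta\in\fh_{\mathbb R}$ be dominant, and consider the linear form
\[
F(m)=\lambda(m)(\eta)-|m|=\sum_{\alpha\in\Phi^+}(\alpha(\eta)-1)\,m_\alpha .
\]
A \emph{splitting} $\tau$ is an expression $\gamma=\beta_1+\dots+\beta_j$ of a root as a sum of $j=j_\tau\geq2$ roots with all $\beta_i(\mu)\ge2$. Put $\Delta_\tau(m)=m_\gamma-\sum_im_{\beta_i}$.

\begin{lemma}\label{lem:crit}
Suppose there are finitely many splittings $\tau$, and numbers $y_\tau>0$ and $\sigma_\alpha>0$, such that
\begin{equation}\label{eq:cert}
F(m)=\sum_\tau y_\tau\Delta_\tau(m)-\sum_{\alpha\in\Phi^+,\ \alpha(\mu)\le2}\sigma_\alpha m_\alpha
\end{equation}
identically in $m$. Suppose also that the equations
\begin{equation}\label{eq:tight}
\Delta_\tau(m)=j_\tau-1\ \text{ for all these $\tau$},\qquad m_\alpha=0\ \text{ for }\alpha(\mu)\le2
\end{equation}
have no integer solution. Then for $n=|m^\mu|$, some simple $\g$-summand of $\h^n(\fu_2)$ does not occur in $\cE^n(\langle t^2\rangle)$.
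\end{lemma}

\begin{proof}
The vector $\frac12m^\mu$ satisfies \eqref{eq:tight}. An alcove vector $m$ satisfies $m_\alpha\ge0$ and $\Delta_\tau(m)\le j_\tau-1$, since its entries are integer parts. As it cannot satisfy \eqref{eq:tight}, we get $F(m)<\frac12F(m^\mu)$.

By Theorem~\ref{thm:GL}, every weight $\nu$ of $\cE^n(\langle t^2\rangle)$ is a weight of $V(\lambda(m))\otimes V(\lambda(m'))$ for some alcove vectors with $|m|+|m'|\le n$. Since $\eta$ is dominant,
\[
\nu(\eta)-n\le F(m)+F(m')<F(m^\mu)=\lambda(m^\mu)(\eta)-n.
\]
Hence $\nu\ne\lambda(m^\mu)$. Now apply Lemma~\ref{lem:top} and dualize.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}

We use the standard coordinates $\e_1,\dots,\e_r$, and list each splitting next to its coefficient $y_\tau$. Identity \eqref{eq:cert} asks for two things. If $\alpha(\mu)\ge3$, the coefficient of $m_\alpha$ in $\sum y_\tau\Delta_\tau$ must equal $\alpha(\eta)-1$. If $\alpha(\mu)\le2$, it must exceed $\alpha(\eta)-1$.

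\medskip\noindent\emph{Type $B_r$.} Take $\mu=(3,3,3,1,\dots,1)$ and $\eta=\frac18(5,5,5,3,\dots,3)$. For $1\le i<j\le3$ use
\[
\begin{array}{ll}
\e_i+\e_j=(\e_i)+(\e_j), & 3/16,\\
\e_i+\e_j=(\e_i-\e_4)+(\e_j-\e_5)+(\e_4+\e_5),\qquad & 1/16.
\end{array}
\]
The roots with $\alpha(\mu)\ge3$ are $\e_i+\e_j$, $\e_i+\e_l$, and $\e_i$, where $i,j\le3<l$. For these, both coefficients are $\frac14$, $0$, and $-\frac38$, respectively. For the other positive roots, $\alpha(\eta)-1\le-\frac14$, while the coefficient in $\sum y_\tau\Delta_\tau$ is at least $-\frac3{16}$. So \eqref{eq:cert} holds.

Equations \eqref{eq:tight} give $m_{\e_i+\e_j}=2$, and then $m_{\e_i}+m_{\e_j}=1$, for all three pairs. This forces $m_{\e_i}=\frac12$. Here $|m^\mu|=12+6(r-3)+3=6r-3$.

\medskip\noindent\emph{Type $C_r$.} Put $c=\frac1{3(r-1)}\le\frac19$. Take $\mu=(3,2,1,\dots,1,0)$ and $\eta=(\frac23,\frac23-c,\frac13,\dots,\frac13,0)$. For both signs and for $3\le l<r$ use
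\[
\begin{array}{ll}
2\e_1=(\e_1+\e_r)+(\e_1-\e_r), & 1/3-c/2,\\
2\e_1=(\e_1-\e_3)+(\e_1-\e_3)+(2\e_3),\qquad & c/2,\\
\e_1+\e_2=(\e_1\pm\e_r)+(\e_2\mp\e_r), & c/2,\\
\e_1+\e_2=(\e_1-\e_l)+(\e_2+\e_l), & c,\\
2\e_2=(\e_2+\e_r)+(\e_2-\e_r), & 1/3-2c.
\end{array}
\]
The roots with $\alpha(\mu)\ge3$ are $2\e_1$, $\e_1+\e_2$, $2\e_2$, $\e_1+\e_l$, $\e_2+\e_l$, and $\e_1\pm\e_r$. For these, both coefficients are $\frac13$, $\frac13-c$, $\frac13-2c$, $0$, $-c$, and $-\frac13$. For the other positive roots, $\alpha(\eta)-1\le-\frac13$, while the coefficient in $\sum y_\tau\Delta_\tau$ exceeds $-\frac13$.

Under \eqref{eq:tight}, the second line gives $m_{2\e_1}=2$ and the third gives $m_{\e_1+\e_r}=m_{\e_1-\e_r}$. The first then forces this common value to be $\frac12$. Here $|m^\mu|=11+3(r-3)=3r+2$.

\medskip\noindent\emph{Type $D_r$.} Put $c=\frac3{4(r-2)}\le\frac3{16}$. Take $\mu=(3,3,2,1,\dots,1,0)$ and $\eta=(\frac34,\frac34,\frac34-c,\frac14,\dots,\frac14,0)$. For both signs, for $i\in\{1,2\}$, and for $4\le l<r$ use
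\[
\begin{array}{ll}
\e_1+\e_2=(\e_1\pm\e_r)+(\e_2\mp\e_r), & 3/16,\\
\e_1+\e_2=(\e_1-\e_4)+(\e_2-\e_5)+(\e_4+\e_5),\qquad & 1/8,\\
\e_i+\e_3=(\e_i\pm\e_r)+(\e_3\mp\e_r), & 1/16,\\
\e_i+\e_3=(\e_i-\e_l)+(\e_3+\e_l), & c/2.
\end{array}
\]
The roots with $\alpha(\mu)\ge3$ are $\e_1+\e_2$, $\e_i+\e_3$, $\e_i+\e_l$, $\e_3+\e_l$, and $\e_i\pm\e_r$. For these, both coefficients are $\frac12$, $\frac12-c$, $0$, $-c$, and $-\frac14$. For the other positive roots, $\alpha(\eta)-1\le-\frac14$, while the coefficient in $\sum y_\tau\Delta_\tau$ is at least $-\frac7{32}$.

Under \eqref{eq:tight}, the second line gives $m_{\e_1+\e_2}=2$, and the last two show that all four numbers $m_{\e_i\pm\e_r}$ equal $m_{\e_3+\e_4}$. The first then forces this common value to be $\frac12$. Here $|m^\mu|=14+5(r-4)=5r-6$.

\medskip
In each case Lemma~\ref{lem:crit} gives the first assertion of the theorem. The inequality of dimensions follows from it, from \eqref{eq:lower}, and from Proposition~\ref{prop:fact}. \qed

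\begin{thebibliography}{BDMN}

\bibitem[BDMN]{BDMN} B.~D. Boe, C.~M. Drupieski, T.~R. Macedo, and D.~K. Nakano, \emph{Extensions for generalized current algebras}, arXiv:1511.00024.

\bibitem[Br]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Co]{Cor} G.~Corti\~nas, \emph{The obstruction to excision in $K$-theory and in cyclic homology}, Invent. Math. \textbf{164} (2006), 143--173.

\bibitem[FKK]{FKK} B.~Feigin, A.~Kanel-Belov, and A.~Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.

\bibitem[FGT]{FGT} S.~Fishel, I.~Grojnowski, and C.~Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. \textbf{168} (2008), 175--220.

\bibitem[Fu]{Fuks} D.~B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

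\bibitem[GL]{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[HW]{HW} P.~Hanlon and M.~L. Wachs, \emph{On the property M conjecture for the Heisenberg Lie algebra}, J. Combin. Theory Ser. A \textbf{99} (2002), 219--231.

\bibitem[Ka]{Kassel} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem[Kh]{Khan} A.~Z. Khan, \emph{Lie algebra cohomology and Seiberg--Witten theory}, arXiv:2611.29713.

\bibitem[Ku]{Kumar} S.~Kumar, \emph{Homology of certain truncated Lie algebras}, Contemp. Math. \textbf{248} (1999), 309--325.

\bibitem[RF]{RF} V.~S. Retakh and B.~L. Feigin, \emph{On the cohomology of certain Lie algebras and superalgebras of vector fields}, Russian Math. Surveys \textbf{37} (1982), no.~2, 251--252.

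\bibitem[T1]{T95} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. \textbf{173} (1995), 265--311.

\bibitem[T2]{T98} C.~Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. \textbf{134} (1998), 1--57.

\bibitem[T3]{T02} C.~Teleman, \emph{Some Hodge theory from Lie algebras}, arXiv:math/0312156.

\bibitem[We]{W} F.~V. Weinstein, \emph{Filtering bases and cohomology of nilpotent subalgebras of the Witt algebra and the algebra of loops in $sl_2$}, Funct. Anal. Appl. \textbf{44} (2010), 4--21; arXiv:math/0604631.

\end{thebibliography}

\end{document}
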